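\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{de}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Abar}{\overline{A^r}}

\begin{document}
\title{On the interior motive of Picard varieties:\\ a short proof of the avoidance of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Clo\^itre's theorem that the boundary motive of a Picard variety with regular coefficients is without weights $-1$ and $0$, so that the interior motive exists. The weights are read off from a dilation of the cusps, with no use of Hodge modules or of Kostant's theorem. The proof shows that regularity at a single place is necessary and sufficient.
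\end{abstract}

\tableofcontents

\section{Introduction}

A hermitian space of dimension three over a CM field of degree $2g$, with signature $(2,1)$ at every infinite place, defines a Shimura variety $S$ of dimension $2g$, called a Picard variety. It carries a universal abelian scheme $A$. Each irreducible representation $V_\lambda$ occurring in the cohomology of the fibres of $A^r\to S$ cuts out a direct factor $\partial M_{gm}(A^r)^{e_\lambda}$ of the boundary motive of $A^r$.

When this factor is without weights $-1$ and $0$, the theory of \cite{Wil09} produces a Chow motive realizing interior cohomology, the interior motive. The main theorem of Clo\^itre \cite[Theorem 3.6]{Clo} says that these weights are avoided whenever $\lambda$ is regular. The case $g=1$ is due to Ancona \cite{Anc17} and Wildeshaus \cite{Wil15}.

In \cite{Clo}, co-localization and the description of the motives of toroidal strata show that the boundary motive is abelian. A criterion of \cite{Wil15} then reduces the question to cohomology. There, the weights are obtained from the degeneration theorem of Burgos and Wildeshaus \cite{BW}, which rests on mixed Hodge modules, from Kostant's theorem \cite{Kos}, and from a discussion of the elements of the Weyl group $\mathfrak{S}_3^g$. The later articles \cite{Wil19} and \cite{Cav}, on other Shimura varieties, also combine a degeneration theorem with Kostant's. We know of no other proof of Clo\^itre's theorem.

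We keep two general tools used in \cite{Clo}: the criterion of \cite{Wil15} and toroidal compactifications. The rest comes down to two observations. First, the matrix $\diag(N^2,N,1)$ acts near a cusp and preserves every toroidal stratum, so it visibly acts by $N^w$ in weight $w$. This replaces \cite{BW}, and only involves Deligne's weights for constant coefficients. Second, the cohomology of the Heisenberg Lie algebra need not be computed. One inequality between degree and eigenvalue is enough, and it follows from two one-line computations of norms. The theorem is the sum of this inequality over the $g$ places.

The dilation is the local Hecke operator of Looijenga and Rapoport \cite{LR}, and the idea that it detects weights is theirs; we prove directly the case we need. Our use of a hermitian product is a rudimentary form of the method of \cite{Kos}. The use of units to tie the places together is taken from \cite{Clo}, and goes back to Harder \cite{Har} for Hilbert modular varieties.

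The argument gives a little more: the two weights are avoided if and only if $\lambda$ is regular at one place at least. This explains the special cases treated in \cite[Propositions 3.8 and 3.9]{Clo}. It could also be extracted from the calculations made there, and it resembles the criterion of \cite{Cav} for Hilbert--Siegel varieties.

Section 2 describes the cusps and their dilation. Section 3 proves the inequality and the theorem.

\medskip
\textbf{Notations: }$DM_{gm}(k)_Q$ is the category of geometric motives over $k$ with coefficients in $Q$ \cite{Voe}, with Bondarko's weight structure. The boundary motive is defined so that $\partial M_{gm}[1]$ is a cone of $M_{gm}\to M^c_{gm}$. A motive $M$ is without weights $\alpha,\dots,\beta$ if there is an exact triangle $M'\to M\to M''\to M'[1]$ with $M'$ of weights $<\alpha$ and $M''$ of weights $>\beta$. The graded pieces of the weight filtration of a mixed Hodge structure are written $\Gr_w$.

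\section{Picard varieties}

Let $E$ be a totally imaginary quadratic extension of a totally real field $F$ of degree $g$, and $\{\sigma_1,\dots,\sigma_g\}$ a CM type. Let $V$ be a hermitian space of dimension three over $E$, of signature $(2,1)$ at each $\sigma_i$. Its group $G$ of unitary similitudes with rational multiplier satisfies $G_\CC\simeq GL_3^g\times\mathbb{G}_m$, and belongs to a Shimura datum $(G,X)$ in which $X$ is a product of $g$ complex $2$-balls. We fix a neat open compact subgroup of $G(\mathbb{A}_f)$ stabilising a lattice of $V$. It defines the Picard variety $S$, over the reflex field $k\subset\CC$, and the abelian scheme $A$. The fibre power $f:A^r\to S$ is a mixed Shimura variety for the group $V^r\rtimes G$.

The group $V_\RR^r\rtimes G(\RR)$ acts holomorphically on $\tilde X=V_\RR^r\times X$. A connected component of $S(\CC)$ is a quotient $\Gamma_0\backslash X$ by a neat congruence subgroup of $G(\QQ)$, and the component of $A^r(\CC)$ above it is $(L^r\rtimes\Gamma_0)\backslash\tilde X$ for a lattice $L\subset V$.

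There are finitely many cusps. Each is given by a component and an isotropic line $\ell\subset V$. Choose a basis of $V$, starting with a vector of $\ell$, in which the form is antidiagonal. The stabiliser $P$ of $\ell$ then consists of the upper triangular elements of $G$. Let $W$ be its unipotent radical and $U$ the centre of $W$. We put
$$\Gamma=\Gamma_0\cap P(\QQ),\qquad \overline\Gamma=\Gamma/(\Gamma\cap W),\qquad \tilde\Gamma=L^r\rtimes\Gamma,$$
$$\tilde U=\ell^r\times U\quad\subset\quad\tilde W=(\ell^\perp)^r\rtimes W\quad\subset\quad\tilde P=V^r\rtimes P .$$

\begin{prop}\label{groups}
(a) As a subgroup of the diagonal torus, $\overline\Gamma$ consists of the matrices $\diag(\epsilon,1,\epsilon^{-1})$, where $\epsilon$ runs through a subgroup of finite index of $\mathcal{O}_F^\times$ whose elements have norm $1$. It is isomorphic to $\ZZ^{g-1}$.\\
(b) If $N-1$ is a sufficiently divisible positive integer, then $t=\diag(N^2,N,1)\in P(\QQ)$ satisfies $t\tilde\Gamma t^{-1}\subset\tilde\Gamma$.
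\end{prop}
\begin{proof}
(a) The diagonal entries $\epsilon,\eta,\epsilon'$ of an element of $\Gamma$ are units of $E$. The multiplier $\overline\epsilon\epsilon'=\overline\eta\eta$ is a positive rational unit, so it is $1$. Thus all conjugates of $\eta$ and of $\epsilon\epsilon'=\epsilon/\overline\epsilon$ have modulus $1$, and these two numbers are roots of unity. By neatness they equal $1$, as does $N_{F/\QQ}(\epsilon)=\pm1$, and $\overline\Gamma$ has no torsion. The index is finite because $\Gamma$ is arithmetic, and Dirichlet's unit theorem gives the rank.

(b) For $\gamma\in\tilde\Gamma$, the coordinates of $t\gamma t^{-1}$ are polynomials in $N$ with rational coefficients, and $N=1$ gives $\gamma$. So $t\gamma t^{-1}$ lies in the congruence subgroup $\tilde\Gamma$ when $N-1$ is sufficiently divisible. Apply this to a finite set of generators of $\tilde\Gamma$.
\end{proof}

We fix one $N>1$ which suits all the cusps. The boundary cohomology $\partial H^n(A^r)$ is the direct limit of the cohomology of the complements of the compact subsets of $A^r(\CC)$. A cusp has a fundamental system of punctured neighbourhoods which are quotients by $\Gamma$ of horoballs of $X$, and their inclusions in $\Gamma\backslash X$ are homotopy equivalences. Since $f$ is a proper fibration,
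\begin{equation}\label{cusps}
\partial H^n(A^r)=\bigoplus_{\text{cusps}}H^n(\tilde\Gamma\backslash\tilde X).
\end{equation}

\begin{de}
The dilation of a cusp is the self-map $\phi$ of $\tilde\Gamma\backslash\tilde X$ induced by $t$. We write $\phi^*$ for the resulting endomorphism of \eqref{cusps}.
\end{de}

We now recall the toroidal compactification, from \cite{Pin} (chapters 3, 4, 6 and 7 for the construction, 9.20--9.21 for the choice of cones, 12.4 for the model over $k$). The weight filtration of $V$ attached to the cusp is $\ell\subset\ell^\perp\subset V$, so the groups called $U_1\subset W_1$ there are our $\tilde U\subset\tilde W$.

\begin{theo}\label{toroidal}
$A^r$ has a smooth projective compactification $\Abar$ over $k$, whose boundary $D$ is geometrically a union of smooth divisors $D_j$ with normal crossings, and which has the following form above each cusp.\\
(a) $\tilde X$ is open in a complex manifold $\tilde X_\infty$ on which $\tilde P(\RR)\tilde U(\CC)$ acts. The quotient $Y=(\tilde\Gamma\cap\tilde W)\backslash\tilde X_\infty$ is a torsor under the torus $T=(\tilde\Gamma\cap\tilde U)\backslash\tilde U(\CC)$ over an abelian variety $B$, uniformized by the action of $(\tilde W/\tilde U)(\RR)$.\\
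(b) A $\tilde\Gamma$-stable fan $\Sigma$ for $T$ defines a torus embedding $Y\subset Y_\Sigma$ over $B$, in which the union $\Omega$ of $(\tilde\Gamma\cap\tilde W)\backslash\tilde X$ and $Y_\Sigma-Y$ is open. The group $\Delta=\tilde\Gamma/(\tilde\Gamma\cap\tilde W)$ acts freely and properly on $\Omega$. The map $\tilde\Gamma\backslash\tilde X\to A^r(\CC)$ extends to $\Delta\backslash\Omega\to\Abar(\CC)$, and identifies a neighbourhood of the boundary with a neighbourhood of the part of $D$ above the cusp.\\
(c) The strata of this part of $D$ are torsors over $B$ under quotients of $T$, and are defined as such over $\overline k$. Their closures, which are the connected components of the intersections of the $D_j$, are bundles of smooth complete toric varieties over $B$.
\end{theo}

\begin{prop}\label{dilation}
$\phi^*$ preserves the weight filtration of $\partial H^n(A^r)$ and acts on $\Gr_w$ as multiplication by $N^w$.
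\end{prop}
\begin{proof}
Conjugation by $t$ is multiplication by $N^2$ on $\tilde U$, multiplication by $N$ on $\tilde W/\tilde U$, and the identity on $\tilde P/\tilde W$. Hence $t$ induces a self-map of $Y$ which is compatible with the $N^2$-th power map of $T$, covers a translate of multiplication by $N$ on $B$, and commutes with $\Delta$. A homothety preserves every cone, so this map extends to $Y_\Sigma$ and sends each stratum to itself. Thus $\phi$ extends to $\Delta\backslash\Omega$, and it pulls back each $D_j$ to $N^2D_j$.

Let $Z$ be the closure of a stratum of $D$. The cohomology ring of a smooth complete toric variety is generated by its toric divisors. By Leray--Hirsch, $H^*(Z)$ is therefore generated by $H^1(B)$, on which $\phi^*=N$, and by the classes of the toric divisors of $Z$, on which $\phi^*=N^2$. So $\phi^*=N^w$ on $H^w(Z)$. The same holds on $H^w_Z(\Abar)$, because the Thom class of $Z$ is, near $Z$, the product of those of the $D_j$ containing it.

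The weight filtrations of $H^*(D)$ and $H^*_D(\Abar)$ come from the Mayer--Vietoris spectral sequences of the closed cover $(D_j)$. Their $E_1$-terms of weight $w$ are sums of groups $H^w(Z)$ and $H^w_Z(\Abar)$ respectively (see \cite{Del}, \cite{PS}). These spectral sequences are topological and $\phi$ acts on them. So the assertion holds for the outer terms of the $\phi^*$-equivariant exact sequence of mixed Hodge structures
$$H^n(D)\longrightarrow\partial H^n(A^r)\longrightarrow H^{n+1}_D(\Abar).$$
The left term has weights $\leq n$ and the right term has weights $>n$. The $w$-th step of the weight filtration in the middle is thus the image of the $w$-th step on the left if $w\leq n$, and the inverse image of the $w$-th step on the right if $w\geq n$. The assertion follows for the middle term.
\end{proof}

\section{The interior motive}

Let $Q$ be a field containing a Galois closure of $E$. Let $V_\lambda$ be an irreducible $G_Q$-subrepresentation of $\Lambda^p(V_Q^{\vee\oplus r})$, with highest weight
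$$\lambda=((a_i,b_i,c_i)_{1\leq i\leq g},d),\qquad a_i\geq b_i\geq c_i .$$
We call $\lambda$ regular at $i$ if $a_i>b_i>c_i$, and regular if this holds for every $i$.

By \cite{Anc15}, an equivariant projector onto $V_\lambda$ lifts to an idempotent $e_\lambda$ of the summand $h^p(A^r/S)$ of the relative Chow motive of $A^r$. This idempotent acts on $M_{gm}(A^r)$, $M^c_{gm}(A^r)$ and $\partial M_{gm}(A^r)$ \cite{Wil13}. It also acts on $Rf_*Q$, hence on boundary cohomology with coefficients in $Q$. The Hodge realization of $\partial M_{gm}(A^r)^{e_\lambda}$ has cohomology groups $\partial H^n(A^r)^{e_\lambda}$ (see \cite[Proposition 2.3]{Wil15}).

\begin{de}
A Chow motive over $k$ is abelian if over $\overline k$ it is a direct factor of a sum of motives $M_{gm}(B)(j)[2j]$, with $B$ an abelian variety. An object of $DM_{gm}(k)_Q$ is abelian if it lies in the triangulated subcategory generated by these.
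\end{de}

Abelian motives are stable under Tate twists, duals and direct factors \cite[Section 1]{Wil15}. Their weights are detected by the following general criterion \cite[Theorem 1.13]{Wil15}.

\begin{theo}\label{criterion}
Let $\alpha\leq\beta$ be integers. An abelian motive is without weights $\alpha,\dots,\beta$ if and only if $n-w\notin[\alpha,\beta]$ for every $n$ and every weight $w$ of the $n$-th cohomology group of its Hodge realization.
\end{theo}

\begin{prop}\label{abelian}
$\partial M_{gm}(A^r)$ is abelian, hence so is $\partial M_{gm}(A^r)^{e_\lambda}$.
\end{prop}
\begin{proof}
Over a finite extension $k'$ of $k$, each stratum of $D$ is an iterated $\mathbb{G}_m$-torsor over an abelian variety. We regard $k'$-schemes as $k$-schemes. A $\mathbb{G}_m$-torsor $Z'\to Z$ is a line bundle minus its zero section, so $M^c_{gm}(Z')$ is a cone of a morphism $M^c_{gm}(Z)\to M^c_{gm}(Z)(1)[2]$. By induction and localization, $M^c_{gm}(D_{k'})=M_{gm}(D_{k'})$ is abelian, and so is its direct factor $M_{gm}(D)$.

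By localization and duality \cite{Voe}, the two morphisms
$$M_{gm}(A^r)\longrightarrow M_{gm}(\Abar)\longrightarrow M^c_{gm}(A^r)$$
have as cones, up to twist and shift, the dual of $M_{gm}(D)$ and $M_{gm}(D)$ itself. Hence the cone $\partial M_{gm}(A^r)[1]$ of their composite is abelian.
\end{proof}

It remains to locate the eigenvalues of $\phi^*$. Let $\fn\subset\mathfrak{sl}_3(\CC)$ be the Heisenberg algebra, with basis the elementary matrices $x=E_{12}$, $y=E_{23}$ and $z=[x,y]=E_{13}$. Let $h=\diag(1,0,-1)$. A subscript $m$ will denote the eigenspace of $h$ for the eigenvalue $m$.

\begin{prop}\label{inequality}
Let $M$ be the irreducible $\mathfrak{sl}_3(\CC)$-module of highest weight $(a,b,c)$. If $H^q(\fn,M)_m\neq0$, then
$$q+m\geq0\quad\text{when }q\leq1,\qquad\qquad q+m\leq-1\quad\text{when }q\geq2 .$$
Both inequalities are strict if $a>b>c$.
\end{prop}
\begin{proof}
As $h$ acts on $\Lambda^3\fn$ by $4$, the space $H^q(\fn,M)_m$ is dual to $H^{3-q}(\fn,M^\vee)_{-4-m}$. This duality changes $q+m$ into $-1-(q+m)$ and preserves regularity, so we may assume $q\leq1$. The space $H^0$ is the highest weight line, where $m=a-c$. This settles $q=0$.

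For $q=1$, give $M$ an $SU(3)$-invariant hermitian product. The adjoints of $x,y,z$ are the transposed matrices $x^*,y^*,z^*$. We have
$$[z^*,x]=y^*,\qquad[z^*,y]=-x^*,\qquad[y^*,x]=0,$$
and $(z,h,z^*)$ is an $\mathfrak{sl}_2$-triple. A cocycle of eigenvalue $m$ is given by its values $u,v\in M_{m+1}$ and $\zeta\in M_{m+2}$ at $x,y$ and $z$, subject to
\begin{equation}\label{cocycle}
\zeta=xv-yu,\qquad x\zeta=zu,\qquad y\zeta=zv .
\end{equation}
Take one with non-zero class. Since $M=zM\oplus\ker z^*$, we can subtract a coboundary so that $z^*\zeta=0$. Applying $z^*$ to the last two equations gives $y^*\zeta=z^*zu$ and $x^*\zeta=-z^*zv$. The first equation then yields
$$\|\zeta\|^2=\langle v,x^*\zeta\rangle-\langle u,y^*\zeta\rangle=-\|zv\|^2-\|zu\|^2 .$$
So $\zeta=0$, and the vectors $u,v\in M_{m+1}$, which are not both zero, are killed by $z$. By $\mathfrak{sl}_2$-theory, $m+1\geq0$.

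Suppose that $m+1=0$. Then $z^*$ also kills $u$ and $v$. Applying it to $xv=yu$ gives $y^*v=-x^*u$, whence
$$\|xv\|^2=\langle xv,yu\rangle=\langle y^*v,x^*u\rangle=-\|y^*v\|^2 .$$
Thus $v$ is killed by $z^*$ and $x$, and $u$ is killed by $z^*$ and $y$. These pairs are the simple root vectors for the orderings $(3,1,2)$ and $(2,3,1)$ of the basis. So one of $u,v$ is a highest weight vector for some ordering, and its weight is a permutation of $(a,b,c)$. Since $h$ kills it, two of $a,b,c$ are equal.
\end{proof}

The projector onto $V_\lambda$ is defined over a finitely generated subfield of $Q$, which embeds in $\CC$. To study the weights of $\partial H^n(A^r)^{e_\lambda}$, we may therefore take $Q=\CC$. Then $V_\lambda=V_1\otimes\dots\otimes V_g$ as a module over $\mathfrak{sl}_3(\CC)^g$, where $V_i$ has highest weight $(a_i,b_i,c_i)$.

\begin{prop}\label{sum}
Let $w$ be a weight of $\partial H^n(A^r)^{e_\lambda}$. There are integers $s,m,q_1,\dots,q_g$, with $0\leq s\leq g-1$ and $H^{q_i}(\fn,V_i)_m\neq0$ for all $i$, such that
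$$n-w=s+\sum_{i=1}^g(q_i+m).$$
\end{prop}
\begin{proof}
Multiplication by $2$ on $A^r$ commutes with $\phi$ and with $e_\lambda$. It acts on $R^jf_*\CC$ by $2^j$, so its eigenspaces split the Leray spectral sequence of $\tilde\Gamma\backslash\tilde X\to\Gamma\backslash X$. With \eqref{cusps}, we get
$$\partial H^n(A^r)^{e_\lambda}=\bigoplus_{\text{cusps}}H^{n-p}(\Gamma,V_\lambda).$$
This subspace is stable under $\phi^*$, which acts through $\gamma\mapsto t\gamma t^{-1}$ on $\Gamma$ and through $t^{-1}$ on $V_\lambda$ (the pull-back of a linear form $\xi$ on $V$ is $\xi\circ t=t^{-1}\xi$). By Proposition \ref{dilation}, its weights are exactly the integers $w$ for which $N^w$ is an eigenvalue.

The cohomology of the lattice $\Gamma\cap W$ in an algebraic representation of the unipotent group $W$ is functorially that of $\Lie W_\CC=\fn^g$ \cite{vE}. So the Hochschild--Serre spectral sequence reads
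\begin{equation}\label{HS}
E_2^{s,q}=H^s(\overline\Gamma,H^q(\fn^g,V_\lambda))\Longrightarrow H^{s+q}(\Gamma,V_\lambda).
\end{equation}
As $t$ centralises $\overline\Gamma$, the action of $\phi^*$ on $E_2^{s,q}$ is that of $t^{-1}$ on the coefficients. By the K\"unneth formula, these coefficients are the direct sum of the spaces
$$\bigotimes_{i=1}^gH^{q_i}(\fn,V_i)_{m_i},\qquad q_1+\dots+q_g=q .$$
On such a space $t^{-1}=N^{-1}\diag(N,1,N^{-1})^{-1}$ acts by $N^{p-\sum m_i}$, and $\overline\Gamma$ acts by the character $\epsilon\mapsto\prod\sigma_i(\epsilon)^{m_i}$ (Proposition \ref{groups}).

The group $\overline\Gamma\simeq\ZZ^{g-1}$ has no cohomology in degrees $\geq g$, and none at all in a non-trivial character. By Dirichlet's theorem, the vectors $(\log|\sigma_i(\epsilon)|)_i$ span the hyperplane of sum zero, so our character can be trivial only if all the $m_i$ have a common value $m$. Hence $n=p+s+\sum q_i$ and $w=p-gm$.
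\end{proof}

\begin{theo}\label{main}
Let $\nu$ be the number of indices at which $\lambda$ is regular. If $\nu\geq1$, then $\partial M_{gm}(A^r)^{e_\lambda}$ is without weights $-\nu,\dots,\nu-1$. In particular, it is without weights $-1$ and $0$ for every regular $\lambda$.
\end{theo}
\begin{proof}
Let $w$ be a weight of $\partial H^n(A^r)^{e_\lambda}$, and write $n-w=s+\sum(q_i+m)$ as in Proposition \ref{sum}. We apply Proposition \ref{inequality} to each $V_i$. It shows that $q_i\leq1$ forces $m\geq-1$, and that $q_i\geq2$ forces $m\leq-3$. So either all the $q_i$ are $\leq1$, and
$$n-w\geq\nu,$$
or all of them are $\geq2$, and
$$n-w\leq(g-1)-g-\nu=-\nu-1 .$$
We conclude by Proposition \ref{abelian} and Theorem \ref{criterion}.
\end{proof}

By \cite[Theorem 4.3]{Wil09}, we obtain the interior motive.

\begin{coro}
If $\lambda$ is regular at one index at least, then the $e_\lambda$-part $\Gr_0M_{gm}(A^r)^{e_\lambda}$ of the interior motive exists. It is a Chow motive through which $M_{gm}(A^r)^{e_\lambda}\to M^c_{gm}(A^r)^{e_\lambda}$ factors canonically.
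\end{coro}

The hypothesis cannot be weakened further.

\begin{prop}
If $\lambda$ is regular at no index, then $\partial M_{gm}(A^r)^{e_\lambda}$ does not avoid the weight $0$.
\end{prop}
\begin{proof}
If $b_i=c_i$, let $u\in V_i$ be a non-zero vector of weight $(c_i,a_i,b_i)$. It is killed by $y$, $z^*$ and $h$, hence by $z$, so that $(u,0,0)$ solves \eqref{cocycle}. If $a_i=b_i$, take in the same way $(0,v,0)$ with $v$ of weight $(b_i,c_i,a_i)$. These cocycles are not coboundaries, because $z$ is injective on $(V_i)_{-1}$. So the space $\bigotimes_iH^1(\fn,V_i)_{-1}$ is non-zero, and $\overline\Gamma$ acts on it by $N_{F/\QQ}(\epsilon)^{-1}=1$.

Therefore $N^{p+g}$ is an eigenvalue of $\phi^*$ on the term $E_2^{0,g}$ of \eqref{HS}. It occurs in no other row, since $m=-1$ forces all $q_i=1$ by Proposition \ref{inequality}. It thus survives in $H^g(\Gamma,V_\lambda)$. There is at least one cusp, as $V$ is isotropic by the Hasse--Minkowski theorem. Hence $p+g$ is a weight of $\partial H^{p+g}(A^r)^{e_\lambda}$, and Theorem \ref{criterion} applies.
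\end{proof}

\end{document}
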